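# Rényi mutual information, dualities, and deconfinement: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near deconfinement, $SU(2)$ Yang-Mills theory on $\mathbb R^2\times\mathbb T^2$ is described by XY-spin models with $\mathbb Z_p$-preserving perturbations. Simulations by Anber and Kolligs indicate that the Rényi mutual information (RMI) of these models obeys an area law, and that its finite-size curves cross at the transition unless fundamental matter is present. We compute the subleading term responsible for the crossing. For deformed Yang-Mills theory and adjoint QCD, in the limit of a strong perturbation, we prove that it is a step function of the temperature. We also derive rigorously, and in closed form, the scaling functions that resolve each step. The T-dual variables give a different answer, so RMI is not duality invariant. With fundamental matter we prove, for every temperature and every nonzero strength of the perturbation, that the subleading term vanishes and the area coefficient is analytic.

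## 1 Introduction

Mutual information measures the correlation between two regions without reference to an order parameter. This makes it an attractive probe of gauge theories, where order parameters are nonlocal or absent. Its leading term, however, is nonuniversal, and the phase has to be read from a small correction.

Yang-Mills theory on a small circle is a convenient place to study this correction, since near deconfinement it reduces to a two-dimensional spin model [2, 3]. Anber and Kolligs [1] considered deformed Yang-Mills theory (dYM), the same theory with fundamental fermions (dYM(F)), and the theory with adjoint fermions (QCD(adj)). They simulated the second RMI between the halves of an $N\times N$ torus and fitted it to an area law plus a constant $\gamma$. The curves for different $N$ crossed near $T_c/2$ and $T_c$ in dYM and QCD(adj), and showed no such feature in dYM(F).

Two kinds of predictions for $\gamma$ are available. Away from criticality, counting the pure phases of the replicated system gives plateau values. This was done for spin systems in [4, 5] and for the $\mathbb Z_2$ loop gas in [6]. Exactly at criticality, Stéphan, Inglis, Fendley, and Melko [7] expressed $\gamma$ through boundary conformal field theory. These predictions were checked numerically, but they assume that the line along which the replicas are glued renormalizes to a free or fixed boundary. That is not automatic: a line joining several critical sheets can order on its own [8].

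In this work we prove that the replicated partition function factorizes, and we draw three conclusions.

1. For dYM and QCD(adj) we obtain $\gamma$ at every noncritical temperature and throughout both critical windows, where it is an explicit function of the finite-size scaling variable. To our knowledge these functions are new. The same argument proves the plateau values and, in this geometry, the Ising predictions of [7].
2. We compute $\gamma$ on both sides of the T-duality used in [1]. In the deconfined phase the two answers have opposite signs.
3. For dYM(F) the area law holds up to exponentially small terms at all temperatures, with an analytic coefficient.

The first two results concern the clock limit, in which the $\mathbb Z_p$ perturbation is infinitely strong. They hold for every integer Rényi index $n\ge2$, except in the window at $T_c$, where the proof covers $n=2,3$. The third holds for every strength of the perturbation and every integer $n\geq2$.

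Section 2 defines the models and collects the tools. Section 3 proves the factorization. Section 4 treats the three theories in turn, and Section 5 discusses what remains open.

## 2 Theory and formulation

### 2.1 The spin frame and the flux frame

On the $N\times N$ periodic square lattice, with $N$ even, consider the weight

$$
\exp\Big[J\sum_{\langle u,v\rangle}\cos(\phi_u-\phi_v)+J\tilde y\sum_u\cos p\phi_u\Big],\qquad \tilde y>0. \tag{2.1}
$$

The values $p=1,2,4$ correspond to dYM(F), dYM, and QCD(adj). The weight can be read in two ways.

1. In the *spin frame*, $J=T$ and the random variables are the $\phi_u$. The perturbation creates electric charges. This is the model simulated in [1].
2. In the *flux frame*, $J=1/T$ in suitable units and the basic field is the dual photon $\theta$. In dYM and QCD(adj) only even vortices of $\theta$ are allowed, which we impose by setting $\theta=2\phi$. The shift $\phi\to\phi+\pi$ is then a redundancy. The random variables are $e^{2i\phi_u}$ on sites and $e^{i(\phi_u-\phi_v)}$ on bonds. The partition function is half the sum over periodic and antiperiodic conditions for $e^{i\phi}$. In dYM(F) all vortices are allowed, $\theta=\phi$, and nothing is gauged.

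For $p=2,4$ we take $\tilde y\to\infty$. Then $p=2$ is an Ising model with coupling $K=J$. For $p=4$, the substitution $e^{i\phi}=e^{-i\pi/4}(\sigma+i\sigma')/\sqrt2$ gives two Ising models with $K=J/2$, and the shift by $\pi$ flips both.

The $p=2$ flux model is the thermal state of a $\mathbb Z_2$ gauge theory with a purely electric Hamiltonian. This state is diagonal in the electric basis, so its classical RMI is also its quantum RMI.

Let $\sinh2K\sinh2K^*=1$, and let $K_c$ be the self-dual coupling, reached at $T=T_c$. We set

$$
\mu(K)=2N(K^*-K),\qquad x=\mp\mu(K),\qquad x'=\mp\mu(nK), \tag{2.2}
$$

with the upper sign in the spin frame and the lower sign in the flux frame. In both frames $x>0$ is the deconfined side.

### 2.2 The random-cluster representation

We normalize each Ising bond weight as $e^{K_e(\sigma_u\sigma_v-1)}$. Then

$$
Z=\sum_{\text{bond configurations}}2^{\#\text{clusters}}\prod_{e\text{ open}}(1-e^{-2K_e})\prod_{e\text{ closed}}e^{-2K_e}. \tag{2.3}
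$$

We write $\mathbb P$ for the associated probability. A dual path is a path on the dual lattice that crosses only closed bonds. Positive constants $c,C$ are independent of all sizes and locally uniform in the couplings. We use four known facts.

**(R1)** Given some of the bonds, the others follow a measure of the same form with an induced wiring of boundary sites. The measure increases stochastically with the couplings and the wiring, and increasing events are positively correlated (FKG). Given all other bonds, $e$ is open with probability between $\tanh K_e$ and $1-e^{-2K_e}$ [9].

**(R2)** Let $K<K_c$. In any rectangle, with any boundary wiring, two sites at distance $d$ are joined by an open path inside the rectangle with probability at most $Ce^{-cd}$ [10, 11]. For $K>K_c$ the same holds for dual paths. By (R1), these bounds also apply locally on a cylinder.

**(R3)** Let $K=K_c$, and take a $4Y\times Y$ rectangle, wired on top and free elsewhere. Let $A_i$ be the event that the bottom site $i$ is joined to the top. For $i\neq j$ in the central half [12],

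$$
\mathbb P(A_i)\ge cY^{-1/2},\qquad \mathbb P(A_i\cap A_j)\le C\,(Y|i-j|)^{-1/2}.
$$

**(R4)** If the couplings on a set $a$ of bonds change sign, then $Z[a]/Z$ is the probability that no open cycle uses an odd number of bonds of $a$. This follows by summing over the spins of each cluster.

### 2.3 The cylinder and the torus

Consider a cylinder with circumference $N$ and $M$ rows. Let $Z_f$ be its partition function with free ends, and $Z_f^{\rm tw}$ the same with spins antiperiodic around the circumference. Let $Z_{\uparrow\uparrow}$ and $Z_{\uparrow\downarrow}$ correspond to frozen end rows.

The transfer matrix splits into blocks labeled by momentum [13]:

$$
t_k=e^{K^*\sigma^z}H_K\,e^{K^*\sigma^z},\qquad H_K=e^{2K(\sigma^x\sin k-\sigma^z\cos k)}. \tag{2.4}
$$

A free end is the vector $e_1=(1,0)$. The block has eigenvalues $e^{\pm\epsilon}$ and leading eigenvector $(\cos\alpha,\sin\alpha)$, where

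$$
\begin{aligned}
\sinh^2\tfrac\epsilon2&=\sinh^2(K^*-K)+\sin^2\tfrac k2,\\
\sin2\alpha\,\sinh\epsilon&=\sinh2K\,\sin k,\\
\cos2\alpha\,\sinh\epsilon&=\sinh(2K^*-2K)+(1-\cos k)\cosh2K^*\sinh2K .
\end{aligned}\tag{2.5}
$$

Up to a common factor whose logarithm is linear in $NM$ and $N$,

$$
Z_f,\ Z_f^{\rm tw}=\prod_{-\pi<k\le\pi}D_k^{1/2},\qquad D_k=(t_k^M)_{11}=\cos^2\!\alpha\,e^{M\epsilon}+\sin^2\!\alpha\,e^{-M\epsilon}. \tag{2.6}
$$

Here $Nk$ belongs to $Q_+=2\pi(\mathbb Z+\frac12)$ for $Z_f$ and to $Q_-=2\pi\mathbb Z$ for $Z_f^{\rm tw}$. By Kramers-Wannier duality, $Z_{\uparrow\uparrow}\pm Z_{\uparrow\downarrow}$ are given by the same two products at coupling $K^*$ with $M-1$ rows.

To describe the scaling limit, let $\chi$ be a smooth, compactly supported function equal to one near the origin, and define

$$
[f;g]_\pm=\lim_{\Lambda\to\infty}\Big[\sum_{q\in Q_\pm}\chi(q/\Lambda)f(q)-\int\frac{dq}{2\pi}\chi(q/\Lambda)g(q)\Big].
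$$

With $\omega=\sqrt{q^2+x^2}$, we introduce the massive Majorana determinants

$$
\begin{aligned}
F_\pm(x)&=\exp\frac12\Big[\log\Big(\cosh\frac\omega2+\frac x\omega\sinh\frac\omega2\Big);\ \frac\omega2+\log\frac{\omega+x}{2\omega}\Big]_\pm,\\
\Theta_1,\ \Theta_3&=\exp\big[\log2\cosh\tfrac\omega2;\ \tfrac\omega2\big]_{\pm},\qquad
\Theta_2,\ |\Theta_4|=\exp\big[\log2\sinh\tfrac\omega2;\ \tfrac\omega2\big]_{\pm},
\end{aligned}\tag{2.7}
$$

where $\Theta_4$ has the sign of $x$.

We write $Z\simeq\Phi$ when $Z=e^{NMf(K)+Ns(K)}\Phi\,(1+o(1))$. Here $f$ is Onsager's bulk term and $s$ is a boundary term, absent on the torus. For $M=N/2+O(1)$ and bounded $\mu$,

$$
Z_f\simeq F_+(\mu),\qquad Z_f^{\rm tw}\simeq F_-(\mu),\qquad Z_{\uparrow\uparrow}\pm Z_{\uparrow\downarrow}\simeq F_\pm(-\mu). \tag{2.8}
$$

To see this, subtract $N\int\frac{dk}{4\pi}(M\epsilon+\log\cos^2\alpha)$ from $\frac12\sum_k\log D_k$, and split both with $\chi(Nk/\Lambda)$.

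- At small momenta put $k=q/N$. Then $N\epsilon\to\omega$ and $\cos2\alpha\to\mu/\omega$, which gives (2.7) at cutoff $\Lambda$. The integrand is at most logarithmically singular, since $\cos^2\alpha\ge\frac14\sin^22\alpha$.
- At the remaining momenta, $\log D_k-M\epsilon-\log\cos^2\alpha$ sums to $O(e^{-c\Lambda})$. The $j$-th derivatives of $\epsilon$ and $\log\cos^2\alpha$ are bounded by $C|k|^{1-j}$ and $C|k|^{-j}$. The sum of a periodic function $g$ over $N$ equally spaced points differs from $N\int g\,dk/2\pi$ by at most $CN^{-2}\int|g'''|$. Here this is $O(1/\Lambda)$.

Sending $N\to\infty$ and then $\Lambda\to\infty$ proves (2.8), together with the existence of the limits in (2.7). At fixed $K<K_c$ the summands are analytic, so $Z_f\simeq Z_f^{\rm tw}\simeq1$. Dually, at fixed $K>K_c$ we have $Z_{\uparrow\uparrow}\simeq1$ and $Z_{\uparrow\downarrow}/Z_{\uparrow\uparrow}\to0$.

The same estimate applies to Kaufman's formula for the $N\times N$ torus [14, 15]. Its four twisted sectors give $\frac12\sum_i\pm\Theta_i(-\mu)$, with signs $(+,+,+,+)$, $(+,+,-,-)$, $(+,-,+,-)$, and $(-,+,+,-)$. Define

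$$
\mathcal T=\tfrac12\sum_i\Theta_i,\qquad \mathcal T_4=\tfrac12\sum_i\Theta_i^2,\qquad G=\tfrac12(F_++F_-),\qquad G_4=\tfrac12(F_+^2+F_-^2). \tag{2.9}
$$

Then the torus gives $Z\simeq\mathcal T(x)$ for $p=2$ in either frame, and $Z\simeq\mathcal T_4(x)$ for $p=4$ in the flux frame.

As $|x|\to\infty$, Poisson summation removes from (2.7) every term analytic in the strip $|{\rm Im}\,q|<|x|$. For $x<0$, the factor $q^2$ in $\omega+x=q^2/(\omega-x)$ contributes a factor $2$ to $F_+$, while the $q=0$ mode suppresses $F_-$. Hence

$$
F_\pm(+\infty)=1,\quad F_+(-\infty)=2,\quad F_-(-\infty)=0,\quad \mathcal T(-\infty)=1,\quad \mathcal T(+\infty)=\mathcal T_4(\pm\infty)=2. \tag{2.10}
$$

The limiting values of $\mathcal T$ and $\mathcal T_4$ also describe the torus at fixed $K\ne K_c$.

## 3 Mutual information and the replicated system

### 3.1 The replica trick

Divide the torus into two cylinders $\mathcal A$ and $\mathcal B$ of $N/2$ rows. In the flux frame, assign the bonds between them to $\mathcal B$. With $S_n=\frac1{1-n}\log\sum(\text{probability})^n$, the RMI is

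$$
I_n=S_n(\mathcal A)+S_n(\mathcal B)-S_n(\mathcal A\cup\mathcal B)=\frac1{1-n}\log\frac{Z[\mathcal A,n]\,Z[\mathcal B,n]}{Z(K)^n\,Z(nK)}. \tag{3.1}
$$

Each replicated partition function lives on a *booklet* of $n+1$ cylindrical pages. One page, the *base*, has coupling $nK$. The other $n$, the *leaves*, have coupling $K$. At each of the two *seams*, the end row of every leaf is joined to the end row of the base by *rungs* of coupling $K$.

In the flux frame the booklet is summed over its $2^{n+1}$ twists $a=(s,\mathcal S)$. Here $s\in\{0,1\}$ is the twist around the circumference, and $\mathcal S$ is the set of leaves carrying a sign change between their two ends. The replicated partition function is $\frac12\sum_aZ[a]$ for $p=2$ and $\frac12\sum_aZ[a]^2$ for $p=4$.

In this frame the variables of $\mathcal B$ also determine those on the end rows of $\mathcal A$. In $Z[\mathcal B,n]$ these two rows therefore belong to the base. We accommodate this by allowing every page $M=N/2+O(1)$ rows.

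### 3.2 Overview and strategy

We call a page *disordered* or *ordered* if its coupling stays in a compact subset of $(0,K_c)$ or $(K_c,\infty)$. We call it *critical* if its $\mu$ stays bounded. The central result of this section is the following.

**Proposition.** *As $N\to\infty$, the untwisted booklet has $Z=e^{N\tau}\mathcal Z\,(1+o(1))$, where $\tau$ depends only on the couplings and $n$, and $\mathcal Z$ is given by*

| case | base | leaves | $\mathcal Z$ |
|---|---|---|---|
| I | disordered or critical | disordered | $Z_f^{\rm base}\,(Z_f^{\rm leaf})^n$ |
| II | ordered | disordered | $2Z_{\uparrow\uparrow}^{\rm base}\,(Z_f^{\rm leaf})^n$ |
| III | ordered | ordered, or critical with $n\le3$ | $2Z_{\uparrow\uparrow}^{\rm base}\,(Z_{\uparrow\uparrow}^{\rm leaf})^n$ |

The booklet is not planar, so the free-fermion solution does not apply to it. Instead, we trim every page down to two strips along the seams, of height

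$$
Y=\lceil N^{1/2}(\log N)^{1/4}\rceil. \tag{3.2}
$$

Because $N/Y^2\to0$, the cost of trimming will be insensitive to the gluing. Because $N/Y^{3/2}$ grows like a power of $N$, the trimmed system will be effectively one-dimensional.

A page is of *free type* or *fixed type* according to the factor it contributes in the table. Its reference measure $\mathbb P_{\rm ref}$ is that of the page alone, with free ends or with both end rows wired together, respectively.

Rows $Y+1,\dots,M-Y$ form the *middle* of a page. For a page of free type, the trimming event $E$ is that all bonds touching the middle are closed. For a page of fixed type, it is that all bonds inside the middle are open. The middle then acts as a single site, which we call a *hub*. By (2.3),

$$
Z=Z^{\rm trim}\big/\,\mathbb P(\text{all pages are trimmed}), \tag{3.3}
$$

and the same identity holds for each reference page.

We first trim the *passive* pages, by which we mean disordered leaves and an ordered base. The remaining, *active*, pages are the base in case I and the leaves in case III.

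### 3.3 Trimming the passive pages

For a passive page, any configuration outside it, and all sufficiently large $Y\le N/8$, we claim

$$
\mathbb P(E\,|\,\text{outside})=\mathbb P_{\rm ref}(E)\,\exp O(Ne^{-cY}). \tag{3.4}
$$

The bound $\mathbb P(E|\text{outside})\le\mathbb P_{\rm ref}(E)$ follows from (R1).

For the lower bound in a disordered leaf, reveal the clusters attached to its end rows. By (R2) and FKG, they all stay within $Y-1$ rows of the ends with probability at least $(1-Ce^{-cY})^{2N}$. On this event the unrevealed bonds carry the free measure of a subgraph containing the middle. Under that measure $E$ has probability at least $\mathbb P_{\rm ref}(E)$.

In an ordered base, reveal the dual clusters attached to the ends instead. On the corresponding event, the middle lies between two open circuits. Thus $E$ has conditional probability at least $\mathbb P_{\rm sep}(E)$, where $\mathbb P_{\rm sep}$ wires the two end rows separately. Wiring them together increases any probability by a factor of at most

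$$
2\big/\big(1+\mathbb P_{\rm sep}(\text{the ends are joined})\big).
$$

This is $1+O(N^2e^{-cN})$ by (R2), and (3.4) follows.

The argument has a second consequence when $Y$ is given by (3.2). With probability $1-o(1)$ we found $\mathbb P(E|\text{revealed data})\ge(1-o(1))\mathbb P(E)$. Conditioning on $E$ therefore changes the joint law of the outside and the revealed clusters by $o(1)$ in total variation.

### 3.4 The trimmed system

Merge all hubs of the trimmed booklet into one site. The system then factorizes into two identical *ribbons*, one along each seam. Let $z_N$ be the partition function of a ribbon, with the cluster of the hub not counted. We show that

$$
z_N=\lambda^N(1+o(1)), \tag{3.5}
$$

where $\log\lambda$ is the free energy per length of the infinite ribbon of the same height.

A *cut* at position $i$ consists of:

- open rungs at $i$;
- in each page of fixed type, an open path from the end-row site $i$ to the hub;
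- in each page of free type, a dual path across the strip that starts through the end-row bond $(i,i+1)$.

The two sides of a cut share only sites joined to the hub. A cut therefore screens one side from the other.

**The probability of a cut.** Take a box of $4Y$ consecutive columns, with any configuration outside it, and let $i$ lie in its central half.

In an ordered page, suppose that the lowest $\ell_0$ vertical bonds above $i$ are open. Suppose also that no dual path joins a higher bond of that column to the bottom or the sides of the box. Then $i$ is joined to the hub. By (R2) the second condition fails with probability at most $\sum_{y\ge\ell_0}Ce^{-cy}$, which is below $\frac12$ for a fixed $\ell_0$. By FKG the required path exists with probability at least $c$. The dual argument applies to a disordered page.

Now suppose there are $r\le3$ critical pages. They are all of the same type. By (R1), and duality if that type is free, we may replace them by independent copies of the measure in (R3). Let $X$ count the central positions $i$ that work in all $r$ pages. At $K_c$,

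$$
\langle X\rangle\ge cY^{1-r/2},\qquad \langle X(X-1)\rangle\le CY^{1-r/2}\sum_{d=1}^{2Y}d^{-r/2}.
$$

Hence $\mathbb P(X>0)\ge\langle X\rangle^2/\langle X^2\rangle\ge cY^{-1/2}$. Shifting the coupling by $O(1/N)$ on $O(Y^2)$ bonds changes probabilities by a factor of at most $e^{C\sqrt{\log N}}$.

Once $i$ has been selected in the critical pages, the other pages and the rungs cost a constant factor. A box thus contains a cut with conditional probability at least

$$
p_{\rm cut}=cY^{-1/2}e^{-C\sqrt{\log N}}. \tag{3.6}
$$

**Loss of memory.** Consider the piece of ribbon within distance $N/4$ of a given cross-section. Couple its free and fully wired measures monotonically by revealing bonds one at a time, moving inward from both ends box by box. Look for open paths in the smaller configuration and for dual paths in the larger one. Any cut found is then common to both.

When searching from the left, test the positions $i$ in order and always follow the leftmost path. This reveals nothing beyond the cut. The search from the right is its mirror image. If a box fails, reveal the rest of it and pass to the next.

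Each box succeeds with conditional probability at least $p_{\rm cut}$. Once a cut is found on each side, the two configurations have the same law between the cuts. The boundary condition therefore affects a bond of the central cross-section by at most

$$
\Delta=2(1-p_{\rm cut})^{N/20Y}\le\exp\big(-N^{1/4-o(1)}\big).
$$

This remains true if other bonds of that cross-section are conditioned to be closed.

**The partition function.** Let $w$ be the probability, in the periodic ribbon, that all $O(Y)$ bonds between two adjacent columns are closed. It is a product of single-bond conditional probabilities, each bounded below. At the center of any open ribbon of length at least $N$, the same event thus has probability $w(1+O(Y\Delta))$.

Let $z^\circ_\ell$ be the partition function of the open ribbon of length $\ell$. Closing a cross-section gives

$$
z_N^\circ=z_Nw,\qquad (z_\ell^\circ)^2=z_{2\ell}^\circ\,w\,(1+O(Y\Delta))\quad(\ell\ge N).
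$$

So $u_\ell=\log(z^\circ_\ell/w)$ satisfies $u_N=\log z_N$ and $u_{2\ell}=2u_\ell+O(Y\Delta)$. Iterating gives $u_N=N\log\lambda+O(Y\Delta)$, which is (3.5).

A cut joins all the hubs, so merging them changed $Z^{\rm trim}$ only by a factor $1+O(\Delta)$. Apart from the isolated sites in the removed middles, $Z^{\rm trim}$ is therefore $\lambda^{2N}(1+o(1))$ in case I, and twice this in cases II and III. The same argument applies to each trimmed reference page.

### 3.5 The passive pages as boundary couplings

We next show that the trimmed passive pages can be bounded by uniform boundary couplings.

Consider a disordered strip with its end row wired, and form clusters without using this wiring. Call the gap $(i,i+1)$ *covered* if a cluster touching the end row has a bond above it. If an open cycle winds around the strip, call every gap covered. We claim that the covered set is stochastically dominated by an independent set of some density $\zeta<1$, uniformly in $Y$ and large $N$.

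Reveal the clusters of the end-row sites in order. Let $r_i$ be the horizontal radius of the cluster found at site $i$, capped at $N/2$, and put $r_i=0$ if that cluster was found earlier. Revealed clusters have closed boundaries, so the conditioning only decreases the remaining measure. By (R1) and (R2) there is a $\delta<1$ with

$$
\mathbb P(r_i\ge\ell\,|\,\text{past})\le\delta^{2\ell}\qquad(\ell\geq1).
$$

Afterwards, a winding cycle among the unrevealed bonds has conditional probability at most $\delta^N$. Its contribution is dominated by an independent set of density $\delta$.

Each $r_i$ is dominated by the minimum of two independent variables with tail $\delta^\ell$. We may thus treat the gaps covered to the left and to the right of the sites as two independent families of intervals. Choose $\kappa>0$ with $(1+\kappa)\delta<1$. A variable with tail $\delta^\ell$ is dominated by the maximum of $\lceil1/(\kappa(1-\delta))\rceil$ independent variables with tail $\kappa\delta^\ell$. A finite union of mutually independent sets of density below one again has density below one. It therefore suffices to treat one family of rightward intervals whose lengths have tail $\kappa\delta^\ell$.

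Scan from left to right, keeping track of how far the intervals already started extend ahead. Suppose that this overhang has conditional tail at most $\delta^\ell$. After the interval from the current site is included, the tail is at most $(1+\kappa)\delta^\ell$ for $\ell\ge1$. Enlarge the overhang at random so that equality holds. The current gap is then covered with probability $(1+\kappa)\delta$, whatever the status of the earlier gaps. Given the outcome, the remaining overhang either vanishes or has tail exactly $\delta^\ell$, so the induction continues. Scanning $2N$ positions and folding them onto the circle proves the claim.

With the passive pages trimmed, we obtain two comparisons.

**Case I.** The leaves are dominated by independent wired strips. Any connection they provide between sites of the base passes over covered gaps. Let $\mathbb P_j$ be the measure of the base alone, with additional bonds of coupling $j$ along both end rows, where $\tanh j=1-(1-\zeta)^n$. By (R1) the additional bonds dominate the covered set. Hence

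$$
\mathbb P_{\rm ref}\preceq\text{law of the base}\preceq\mathbb P_j. \tag{3.7}
$$

**Case III.** Apply the claim to the duals of the two strips of the base. An end-row site that is not covered by a dual cluster is joined to the hub. Such sites contain an independent set of density $1-\zeta$, and hence $n$ independent sets of density $(1-\zeta)/n$, one for each leaf. Let $\mathbb P_h$ be the measure of one leaf with a magnetic field $h$ on both end rows, where $1-e^{-2h}=(1-\zeta)\tanh K/n$. The factor $\tanh K$ accounts for the rungs. By (R1),

$$
\mathbb P_h^{\otimes n}\preceq\text{law of the leaves}\preceq\mathbb P_{\rm ref}^{\otimes n}. \tag{3.8}
$$

### 3.6 Trimming the active pages

The trimming events are monotone, and the bounding measures in (3.7) and (3.8) are solvable. It remains to compare the two bounds.

The coupling $j$ replaces the boundary vector $e_1$ by $e^{-K^*\sigma^z}H_je_1$, where $K$ now denotes the coupling of the active page. For $0\le k\le\pi$ this is proportional to $v=(1,\beta)$ with $0\le\beta\le C\sin k$.

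Let $R_\pm$ be the ratio of the partition functions with and without $j$, in the untwisted and twisted sectors. Let $S_\pm$ be the same ratio for one trimmed strip. Write $\rho(u)=u_2/u_1$ for the slope of a vector $u$. The normalization of $v$ cancels, and since $t_k$ is symmetric,

$$
\frac{R_\pm}{S_\pm^2}=\prod_{0<k<\pi}\frac{\big(1+\beta\rho(t_k^Mv)\big)\big(1+\beta\rho(t_k^Me_1)\big)}{\big(1+\beta\rho(t_k^Ye_1)\big)^2}.
$$

The matrix $t_k$ has positive entries and unit determinant. All three slopes lie between the slopes of the two columns of $t_k^Y$, in an interval of length $1/\big((t_k^Y)_{11}(t_k^Y)_{12}\big)$. Moreover,

$$
(t_k^Y)_{12}=\sin2\alpha\,\sinh Y\epsilon,\qquad (t_k^Y)_{11}\ge\max(e^{-Y\epsilon},\sin2\alpha)\ge e^{-Y\epsilon/2}\sqrt{\sin2\alpha}.
$$

Using (2.5), which also gives $\epsilon\ge ck$, the logarithm of each factor is bounded in absolute value by

$$
\frac{C\epsilon^{3/2}e^{Y\epsilon/2}}{\sqrt{\sin k}\,\sinh Y\epsilon}\le\frac{Ce^{-ckY}}{Y^{3/2}\sqrt{\sin k}}.
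$$

Summing over $k$, we find

$$
R_\pm=S_\pm^2\,\exp O(N/Y^2). \tag{3.9}
$$

This estimate is uniform in the coupling on both sides of $K_c$. By Section 3.4, a dual path crosses the strip with probability $1-o(1)$, with or without $j$. Thus (R4) gives

$$
S_-/S_+\to1. \tag{3.10}
$$

In case I, $\mathbb P_{\rm ref}(E)/\mathbb P_j(E)=R_+/S_+^2$.

In case III we dualize the leaf. It becomes a free cylinder at coupling $K^*$, summed over both sectors, with an extra row at each end whose bonds have coupling $h^*$. The reference page corresponds to $h^*=0$. The boundary vector is $e^{K\sigma^z}H_{h^*}e_1$, again proportional to $(1,\beta)$ with $0\leq\beta\le C\sin k$, so (3.9) and (3.10) apply. Now $\mathbb P_{\rm ref}(E)/\mathbb P_h(E)$ is a weighted mean of $R_\pm$ divided by a weighted mean of $S_\pm^2$.

In both cases the two bounds agree up to a factor $\exp[O(N/Y^2)+o(1)]$. Combining this with (3.3)–(3.5) gives

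$$
\log(Z/\mathcal Z)=N\tau_Y+O(N/Y^2)+o(1), \tag{3.11}
$$

where $\tau_Y$ is a difference of ribbon free energies.

To remove the dependence on $Y$, fix $Y$ and the couplings and let $N\to\infty$. Equation (3.11) still holds, whatever the phase of the active pages, because $p_{\rm cut}\ge e^{-CY}$ is now a constant. Every limit point of $N^{-1}\log(Z/\mathcal Z)$ is therefore within $C/Y^2$ of $\tau_Y$. It follows that the limit $\tau$ exists and that $|\tau-\tau_Y|\le C/Y^2$ uniformly. Returning to (3.2), we have $N|\tau-\tau_Y|\to0$, and the Proposition is proved. ∎

### 3.7 The twisted sectors

For the flux frame we also need the ratios $Z[s,\mathcal S]/Z$. Up to an additive $o(1)$, they are

| case | $s=0$ | $s=1$ |
|---|---|---|
| I | $1$ | $Z_f^{\rm tw}/Z_f$ of the base |
| II | $1$ | $0$ |
| III | $(Z_{\uparrow\downarrow}/Z_{\uparrow\uparrow})^{\#\mathcal S}$ of a leaf | $0$ |

We use (R4). A disordered leaf is crossed from end to end with probability $o(1)$, so its twist has no effect. An ordered base contains an open cycle around the circumference with probability $1-o(1)$, which excludes $s=1$.

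For the two remaining entries we may trim the passive pages, by the last paragraph of Section 3.3. With probability $1-o(1)$, the unrevealed part of a disordered leaf contains no winding cycle, and that of an ordered base joins its two circuits.

In case I, a winding cycle of the booklet gives a winding cycle under $\mathbb P_j$, obtained by projecting its excursions into the leaves onto the covered gaps. The ratio thus lies between the no-winding probabilities of $\mathbb P_j$ and $\mathbb P_{\rm ref}$.

In case III, an odd cycle requires a crossing of some leaf in $\mathcal S$. Conversely, such a crossing between two sites joined to the hub produces an odd cycle. By (3.8) the ratio lies between $(Z_{\uparrow\downarrow}/Z_{\uparrow\uparrow})^{\#\mathcal S}$ and its analogue with boundary fields of strength $h$.

In both cases the bounds agree up to $o(1)$, because $R_-/R_+\to1$ by (3.9) and (3.10).

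## 4 Mutual information across deconfinement

For $p=2,4$ we insert the results of Section 3 into (3.1) and evaluate the pages and tori with Section 2.3. The bulk terms cancel, leaving

$$
I_n=2N\,\mathcal C_n(T)+\gamma_n+o(1). \tag{4.1}
$$

The limit is taken either at fixed $T$, or in a critical window, with $x$ or $x'$ tending to a finite value. The coefficient $\mathcal C_n$ collects $\tau$ and the boundary terms $s(K)$. At fixed $K$, in either phase, (2.6) gives $NMf+Ns+o(N)$ for the logarithm of a reference page. Hence $\mathcal C_n(T)=\lim_{N\to\infty} I_n/2N$, and it is one function of $T$ in all regimes.

The constant $\gamma_n$ involves three scaling functions:

$$
U(x)=\log\frac{\mathcal T(x)}{F_+(-x)^2},\qquad V(x)=\log\frac{\mathcal T(x)}{G(x)^2},\qquad W(x)=\log\frac{\mathcal T_4(x)}{G_4(x)^2}. \tag{4.2}
$$

In Theorems 1 and 2, $n\ge2$ is an integer, with $n\le3$ in the window at $T_c$.

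### dYM

In the spin frame, the Proposition gives $Z[\mathcal A,n]\simeq F_+(-x')$, $2$, and $2G(x)^n$ in cases I, II, and III. In the flux frame, the sum over twists gives $2^nG(x')$, $2^n$, and $F_+(-x)^n$. The same values hold for $Z[\mathcal B,n]$. Dividing by $\mathcal T(x)^n\mathcal T(x')$, with infinite arguments for noncritical pages, we obtain the following.

**Theorem 1.** *For $p=2$ and $\tilde y=\infty$, equation (4.1) holds with*

| spin frame | $(n-1)\gamma_n$ | flux frame | $(n-1)\gamma_n$ |
|---|---|---|---|
| $T<T_c/n$ | $0$ | $T<T_c$ | $0$ |
| window at $T_c/n$ | $U(x')$ | window at $T_c$ | $nU(x)$ |
| $T_c/n<T<T_c$ | $-\log2$ | $T_c<T<nT_c$ | $-n\log2$ |
| window at $T_c$ | $nV(x)-\log2$ | window at $nT_c$ | $V(x')-n\log2$ |
| $T>T_c$ | $(n-1)\log2$ | $T>nT_c$ | $-(n-1)\log2$ |

By (2.10), $U$ runs from $0$ to $-\log2$ and $V$ from $0$ to $\log2$. Each window therefore joins the adjacent plateaus.

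At $x=0$ the products (2.7) are Jacobi theta functions at modular parameter $i$. One finds $\Theta_1=F_+^2=\sqrt2$, $\Theta_2=\Theta_3=F_-^2=2^{1/4}$, and $\Theta_4=0$. For $n=2$ in the spin frame, the index and frame used in [1],

$$
\gamma_2(T_c/2)=\log\frac{1+2^{3/4}}2\approx0.293,\qquad
\gamma_2(T_c)=2\log\frac{2\sqrt2+4\cdot2^{1/4}}{(2^{1/4}+2^{1/8})^2}-\log2\approx0.063. \tag{4.3}
$$

These are the values that follow from the formulas proposed in [7]. In particular, the constant does not vanish at the critical points.

The crossings now follow. In either window, the curves of $I_2$ per unit boundary length for sizes $N$ and $2N$ differ by

$$
\frac{2\gamma_2(x)-\gamma_2(2x)+o(1)}{4N},
$$

with $x'$ in place of $x$ near $T_c/2$. The numerator is positive at the critical point by (4.3), and it tends to $-\log2$ toward the middle plateau. By continuity, the two curves cross within $O(1/N)$ of $T_c/2$ and again within $O(1/N)$ of $T_c$.

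### QCD(adj)

In the spin frame the two Ising models are independent, so their RMIs add. In the flux frame they share the twist, and $\frac12\sum_aZ[a]^2$ gives $2^nG_4(x')$, $2^{n+1}$, and $2G_4(-x)^n$ in the three cases. The torus factor $\mathcal T_4$ is even in its argument.

**Theorem 2.** *For $p=4$ and $\tilde y=\infty$, equation (4.1) holds. In the spin frame, $\gamma_n$ is twice its value in Theorem 1. In the flux frame it is given by*

| flux frame | $(n-1)\gamma_n$ |
|---|---|
| $T<T_c$ | $(n-1)\log2$ |
| window at $T_c$ | $nW(-x)-\log2$ |
| $T_c<T<nT_c$ | $-(n+1)\log2$ |
| window at $nT_c$ | $W(x')-n\log2$ |
| $T>nT_c$ | $-(n-1)\log2$ |

The flux frame distinguishes the two symmetries of the theory. Broken chiral symmetry gives $\gamma_n=+\log2$ at low temperature, and broken center symmetry gives $\gamma_n=-\log2$ at high temperature.

### dYM(F)

With fundamental matter the clock limit is not needed.

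**Theorem 3.** *For $p=1$, every $\tilde y>0$, every integer $n\ge2$, and every $T>0$,*

$$
I_n=2N\,\mathcal C_n(T)+O(e^{-cN})
$$

*in both frames, and $\mathcal C_n$ is real-analytic in $T$.*

We treat $h=J\tilde y$ as an independent variable and fix an arbitrary $J_0>0$. We first establish the claim at large $h$ and then transport it through the Lee-Yang region, as was done for correlation functions in [17].

**Large $h$.** On each graph in (3.1), expand around the product measure defined by the field term. Write each bond weight as $1+f_e$, with

$$
f_e=e^{J_e(\cos(\phi_u-\phi_v)-1)}-1,\qquad J_e\in\{J,nJ\}.
$$

A site has at most $n+3$ bonds, so the generalized Hölder inequality [18] gives $|\langle\prod_ef_e\rangle|\le\prod_e\|f_e\|_{n+3}$. As $h\to\infty$ the angles concentrate at zero, and these norms vanish uniformly for complex $|J|\le2J_0$. The polymer expansion [19] therefore converges exponentially for $h\ge h_0(J_0)$.

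Clusters of polymers that contain no rung cancel exactly in (3.1). Those with at least $N/8$ bonds sum to $O(e^{-cN})$. The others neither wind nor meet both seams, so each shape occurs $2N$ times. This proves the estimate for $h\in[h_0,h_0+1]$, with $\mathcal C_n(J,h)$ bounded and holomorphic in $|J|<2J_0$.

**All $h$.** For $J\in[0,J_0]$, the Lee-Yang theorem for plane rotators [16] states that none of the partition functions in (3.1) vanishes when ${\rm Re}\,h>0$. On compact subsets of this half-plane ${\rm Re}\log Z\le CN^2$, and $|\log Z|\le CN^2$ at real $h$. The Borel-Carathéodory inequality then gives $|\log Z|\le CN^2$ on compact subsets.

Let $g_N(h)$ be the difference between the values of $I_n$ per unit boundary length at sizes $N+2$ and $N$. It is holomorphic, locally bounded by $CN$, and $O(e^{-cN})$ on $[h_0,h_0+1]$. By the two-constants theorem it is $O(e^{-c'N})$ on every compact subset of the half-plane, uniformly in $J$. Summing over sizes gives the stated estimate, with $\mathcal C_n$ holomorphic and locally bounded in $h$.

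**Analyticity.** We use Bernstein's argument for separately analytic functions. Expand $\mathcal C_n(J,h)$ in Chebyshev polynomials of $J\in[0,J_0]$. The coefficients are holomorphic and locally bounded in $h$. For $h\in[h_0,h_0+1]$ they decay geometrically, because $\mathcal C_n$ is then holomorphic in $|J|<2J_0$. By the two-constants theorem they decay geometrically on every compact subset of ${\rm Re}\,h>0$. The series is thus jointly holomorphic near each point $(J,h)$. Setting $h=J\tilde y$ proves the theorem. ∎

## 5 Discussion and future directions

In the clock limit, the crossings of the kind seen in [1] come from a constant term that jumps at two temperatures, and we have determined the shape of each jump. For dYM(F), including the value $\tilde y=1$ used in [1], RMI contains neither a constant term nor a singularity. The featureless curves found there will therefore persist on arbitrarily large lattices.

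T-duality preserves the partition function but not the division of the variables into two regions. Both frames detect $T_c$. However, the second jump lies at $T_c/n$ in one frame and at $nT_c$ in the other, and at high temperature dYM gives $+\log2$ in one and $-\log2$ in the other. Simulations in the spin frame thus locate the transition correctly, but they do not measure the information carried by the electric flux.

### Future directions

1. We have not proved Theorems 1 and 2 at finite $\tilde y$. For dYM, Ising universality suggests the same functions after a rescaling of $x$. For QCD(adj) we expect the same plateaus, while the window functions should vary along the line of fixed points.
2. For $n\ge4$ critical leaves, the estimate of Section 3.4 produces too few cuts. This is the only step that restricts $n$.
3. The limit $n\to1$ is singular, since the two windows merge. The related replica transition at Ising criticality is studied in [20].
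4. It would be useful to extend the factorization to the three-dimensional theory, in which every page is a slab.
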